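\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\K{\mathcal K}
\newcommand\Kf{\mathcal K_{\mathrm{fp}}}
\newcommand\Pf{\mathcal P_f}
\newcommand\N{\mathbb N}
\newcommand\Set{\mathbf{Set}}
\newcommand\id{\operatorname{id}}
\newcommand\tp{\operatorname{tp}}
\newcommand\inl{\mathrm{inl}}
\newcommand\inr{\mathrm{inr}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumpt}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Iterative Algebras as Completions]{Free Completely Iterative Algebras as Completions}
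\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitary set functor we prove that the free completely iterative algebra on a nonempty set is both the ideal completion and the Cauchy completion of the free algebra. No bicontinuity is assumed. The order and the ultrametric are new: they use only those cuttings which preserve the shape of an element near its root.

We also characterize the locally finitely presentable categories in which this holds, hom-set by hom-set, for all finitary endofunctors. They are those satisfying a descending chain condition on types. This answers a question of Ad\'amek. Many-sorted sets, nominal sets and vector spaces satisfy the condition; posets, graphs and abelian groups do not. Modules over a finite-dimensional algebra satisfy it iff the algebra has finite representation type.
\end{abstract}

\maketitle

\section{Introduction}

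In Elgot's approach to recursion \cite{E} one asks that recursive equations have unique solutions. Algebras with this property are called completely iterative. For an endofunctor $F$, Milius \cite{M} identified the free completely iterative algebra $\Psi X$ with the terminal coalgebra of $F(-)+X$. The initial algebra of the same functor is the free algebra $\Phi X$. One would like to obtain $\Psi X$ by completing $\Phi X$, just as infinite trees are obtained from finite ones. More generally, one would like to obtain the terminal coalgebra $\nu F$ by completing the initial algebra $\mu F$.

Let $F$ be a finitary set functor with $F\emptyset\ne\emptyset$. If $F$ is bicontinuous, that is, if it also preserves limits of $\omega^{\mathrm{op}}$-chains, then $\nu F$ is the Cauchy completion of $\mu F$ (Barr \cite{B}) and its ideal completion (Ad\'amek \cite{A02}). Without bicontinuity, Ad\'amek \cite{A19,A21} proved that $\mu F$ and $\nu F$ have a common completion, which can be strictly larger than $\nu F$. He asked in \cite{A19} for a class of locally finitely presentable categories in which the free iterative algebras of every finitary endofunctor can be ordered in a similar way.

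We remove the assumption of bicontinuity, and we determine that class. Let $K$ be a finitely presentable object of a locally finitely presentable category $\K$. The \emph{type} of a morphism $x\colon K\to A$ is the set of all morphisms from $K$ to finitely presentable objects through which $x$ factorizes. We call $\K$ \emph{stationary} if the types of morphisms into objects with a global element satisfy the descending chain condition. Our main result, Theorem~\ref{T:main}, says the following.
\begin{enumerate}
\item[(a)] Let $\K$ be stationary and $F$ a finitary endofunctor with a morphism $1\to F0$. Then $\K(K,\nu F)$ is the ideal completion and the Cauchy completion of $\K(K,\mu F)$. Every element is the limit of its finite cuttings.
\item[(b)] If $\K$ is not stationary, then some finitary endofunctor has a free completely iterative algebra whose elements are not determined by their cuttings. In fact, arbitrarily many of them can have the same cuttings.
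\end{enumerate}
Statement (a) is new already for $\K=\Set$. It also holds on posets and graphs for all finitary functors preserving intersections, see Theorem~\ref{T:inter}.

The proof of (a) has two steps. A coinductive argument shows that every element of $\nu F$ has the same type as its sufficiently deep cuttings. This needs no presentation of $F$, and $F$ need not preserve monomorphisms. Then, instead of cutting all elements at the same height, we cut each one at the height where the types of its first $j$ unfoldings have settled. Every compatible sequence of these cuttings has a limit in $\nu F$.

\vskip 2mm
\textbf{Related Work.}
For continuous endofunctors of locally finitely presentable categories, completions of hom-sets were studied in \cite{A02,A03}. The cuttings, the order they induce, and approximate solutions come from \cite{A02,A19}. That cuttings determine the elements of $\nu F$ for finitary set functors is part of Worrell's theorem \cite{W} on convergence of the terminal-coalgebra chain in $\omega+\omega$ steps. Ad\'amek, Milius and Moss \cite{AMM} extended that theorem to functors preserving nonempty binary intersections, on categories with chain conditions on subobjects and quotients. For convergence over modules see \cite{FBF}. These results give sufficient conditions, and they do not exhibit $\nu F$ as a completion.

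Types are the categorical form of the pp-types of model theory \cite{P}. Describing elements of $\nu F$ by sequences $B_i\to FB_{i+1}$ goes back to Leinster \cite{L} and to Karazeris, Matzaris and Velebil \cite{KMV}. Making a subspace complete by refining its topology is a familiar device of descriptive set theory \cite{Ke}.

\section{The Finite Power-Set Functor}\label{S:pf}

We begin with an example showing what has to be changed. The terminal coalgebra of $\Pf$ consists of the finitely branching strongly extensional trees \cite{W}, and the initial algebra of the finite ones. Let $r_nx$ be the result of cutting $x$ at height $n$ and taking the extensional quotient. Barr's metric puts $x$ and $y$ at distance at most $2^{-n}$ iff $r_nx=r_ny$.

Consider the finite trees $v_n=\{v_0,\dots,v_{n-1}\}$. Since $r_nv_{n+1}=v_n$, they form a Cauchy sequence. It has no limit in $\nu\Pf$, because the root of a limit would have infinitely many children. The cause is that a cutting can merge subtrees close to the root.

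For a tree $x$, let $N_j(x)$ be the least $n\geq j$ such that, for each $i<j$, distinct subtrees of $x$ at depth $i$ remain distinct when $x$ is cut at height $n$. This number exists because $x$ is finitely branching. Put
$$
c_jx=r_{N_j(x)}x\,.
$$
Define the metric using $c_j$ in place of $r_j$. Every tree is still the limit of its cuttings. But $c_2v_n=v_n$ for all $n$, so the above sequence is no longer Cauchy. We will see in Example~\ref{E:pf} that the new metric is complete.

\section{Cuttings}

\begin{assumpt}
Throughout, $\K$ is a locally finitely presentable category, and $\Kf$ is a set representing its finitely presentable objects. The letter $K$ always denotes an object of $\Kf$. An object $A$ is \emph{pointed} if a morphism $1\to A$ exists. Unique morphisms $A\to1$ are denoted by $!$, and $0\to A$ by $0_A$.

Until the end of Section~\ref{S:order}, $F$ is a finitary endofunctor of $\K$ with a chosen morphism $p\colon1\to F0$.
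\end{assumpt}

\begin{remark}
We use the following facts from \cite{AR}. The category $\K$ is complete and wellpowered and has (strong epi, mono)-factorizations. Finite limits commute with filtered colimits. Every object is a filtered colimit of objects of $\Kf$. Hence, for a finitary endofunctor $G$, every morphism $K\to GA$ factorizes through $Gb$ for some $b\colon B\to A$ with $B\in\Kf$.
\end{remark}

\begin{notation}
(1) The initial algebra $\varphi\colon F(\mu F)\to\mu F$ is the colimit of the chain $F^n0$, with injections $i_n$ satisfying $i_{n+1}=\varphi\cdot Fi_n$ \cite{A74}. The terminal coalgebra $\tau\colon\nu F\to F(\nu F)$ exists since $F$ is accessible \cite{MP,B}. Both $\varphi$ and $\tau$ are invertible. Let $m\colon\mu F\to\nu F$ be the unique morphism with $\tau\cdot m\cdot\varphi=Fm$. Put
$$
\bot=m\cdot i_1\cdot p=\tau^{-1}\cdot F0_{\nu F}\cdot p\colon1\to\nu F\,.
$$

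(2) Define $\tau_n\colon\nu F\to F^n(\nu F)$, $t_n\colon\nu F\to F^n1$ and $\partial_n\colon\nu F\to\mu F$ by
\begin{align*}
\tau_0&=\id\,,&\tau_{n+1}&=F^n\tau\cdot\tau_n\,,\\
t_0&={!}\,,&t_{n+1}&=Ft_n\cdot\tau\,,\\
\partial_0&=i_1\cdot p\cdot{!}\,,&\partial_{n+1}&=\varphi\cdot F\partial_n\cdot\tau\,.
\end{align*}
Thus $\tau_n$ is invertible, $t_n=F^n{!}\cdot t_{n+1}$, and $\partial_n=i_{n+1}\cdot F^np\cdot t_n$.

(3) Put $r_n=m\cdot\partial_n$. The \emph{cuttings} of $x\colon K\to\nu F$ are the morphisms $r_nx$. We have $r_0=\bot\cdot{!}$ and $\tau\cdot r_{n+1}=Fr_n\cdot\tau$, whence
\begin{equation}\label{e:shift}
\tau_j\cdot r_{n+j}=F^jr_n\cdot\tau_j\,.
\end{equation}
\end{notation}

\begin{lemma}\label{L:cut}
{\rm(1)} $r_n\cdot\bot=\bot$ and $r_n\cdot r_l=r_{\min(n,l)}$.

{\rm(2)} $t_n\cdot r_n=t_n$. Thus $r_nx=r_ny$ iff $t_nx=t_ny$.

{\rm(3)} For $s\colon K\to\mu F$ we have $\partial_n\cdot m\cdot s=s$ for all large $n$. Thus $m$ is monic, and $x\colon K\to\nu F$ factorizes through $m$ iff $x=r_nx$ for some $n$.
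\end{lemma}

\begin{proof}
(1) Clearly $r_0\cdot\bot=\bot$, and $r_{n+1}\cdot\bot=\tau^{-1}\cdot F(r_n\cdot0_{\nu F})\cdot p=\bot$. This gives the second equation if $\min(n,l)=0$. The general case follows by \eqref{e:shift}.

(2) Use induction and $t_{n+1}\cdot r_{n+1}=F(t_n\cdot r_n)\cdot\tau$. For the second statement recall that $r_n$ factorizes through $t_n$.

(3) Since $s$ factorizes through some $i_l$, it suffices to show $\partial_n\cdot m\cdot i_l=i_l$ for $n\geq l$. This is trivial for $l=0$, and the induction step follows from
$\partial_{n+1}\cdot m\cdot i_{l+1}=\varphi\cdot F(\partial_n\cdot m\cdot i_l)$.
\end{proof}

We regard $\K(K,\mu F)$ as a subset of $\K(K,\nu F)$ from now on.

\begin{lemma}\label{L:solve}
Given morphisms $\beta_i\colon B_i\to FB_{i+1}$ $(i\in\N)$, there is a unique family $b_i\colon B_i\to\nu F$ with $\tau\cdot b_i=Fb_{i+1}\cdot\beta_i$ for all $i$.
\end{lemma}

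Indeed, the $\beta_i$ define a coalgebra on $\coprod_iB_i$, and such families are precisely the homomorphisms from it to $\nu F$. We call $(b_i)$ the \emph{solution} of $(\beta_i)$.

The passage from cuttings to an order and a metric is formal. We state it so that it applies to other kinds of cutting as well.

\begin{definition}
A \emph{tower} on a set $E$ is a jointly injective sequence of maps $c_j\colon E\to E$ with $c_0$ constant and $c_i\cdot c_j=c_{\min(i,j)}$. Put $E_0=\bigcup_jc_j[E]$ and
\begin{gather*}
x\sqsubseteq y\quad\text{iff}\quad x=y\ \text{ or }\ x=c_jy\text{ for some }j\,,\\
d(x,y)=\inf\{2^{-j};\ c_jx=c_jy\}\,.
\end{gather*}
The tower is \emph{complete} if every sequence $(s_j)$ with $c_js_{j+1}=s_j$ has the form $s_j=c_jx$ for some $x\in E$.
\end{definition}

An \emph{ideal} of a poset is a directed down-set. To say that $E$ is the \emph{ideal completion} of $E_0$ means that $x\mapsto\{s\in E_0;\ s\sqsubseteq x\}$ is an isomorphism of $E$ onto the poset of ideals of $E_0$.

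\begin{lemma}\label{L:tower}
For every tower, $\sqsubseteq$ is a partial order, $d$ is an ultrametric, and each $x$ is both the join and the limit of the chain $(c_jx)$. If the tower is complete, then $E$ is the ideal completion and the Cauchy completion of $E_0$.
\end{lemma}

\begin{proof}
(1) The statements about $d$ are immediate, since a sequence $(x_n)$ is Cauchy iff $(c_jx_n)_n$ is eventually constant for each $j$. The relation $\sqsubseteq$ is clearly transitive. If $x=c_iy$ and $y=c_jx$, then $y=c_jy$, hence $y=c_jc_iy=c_ic_jy=x$. Observe further that
\begin{equation}\label{e:star}
s\sqsubseteq y\ \text{ and }\ s\ne c_js\quad\text{imply}\quad c_js=c_jy\,,
\end{equation}
because either $s=y$ or $s=c_iy$ with $i>j$.

(2) If $x\in E_0$, then $x$ is the largest member of $(c_jx)$. Let $x\notin E_0$, and let $y$ be an upper bound of that chain. For each $j$ we have $x\ne c_jx$, so there is $i>j$ with $c_ix\ne c_jx$. Applying \eqref{e:star} to $s=c_ix$ we get $c_jx=c_jy$. Thus $y=x$. In both cases $x=\bigsqcup_jc_jx$.

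(3) The elements of $E_0$ below $x$ form the ideal $I(x)=\{c_jx;\ j\in\N\}$. By (2), $x\mapsto I(x)$ is an order embedding. Suppose that the tower is complete, and let $I$ be an ideal. If it has a largest element $s$, then $I=I(s)$.

Otherwise, for each $j$ there is $s\in I$ with $s\ne c_js$, since a fixed point of $c_j$ has at most $j+1$ elements below it. By \eqref{e:star} and directedness, $s_j=c_js$ does not depend on the choice of $s$. It follows that $c_js_{j+1}=s_j$. So $s_j=c_jx$ for some $x$, and $I(x)\subseteq I$. Conversely, let $s'\in I$, say $s'=c_js'$. Choose $s$ for this $j$ as above, and an upper bound $y\in I$ of $s$ and $s'$. Then $s'=c_js'\sqsubseteq c_jy=s_j$, so $s'\in I(x)$.
\end{proof}

\begin{remark}\label{R:cons}
Every element of $E_0$ has finitely many elements below it. Hence every monotone map on $E_0$ preserves the directed joins existing in $E_0$. The ideal completion of $E_0$ is therefore also its conservative completion, the notion used in \cite{A19}.
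\end{remark}

\section{Stationary Categories}

\begin{definition}
The \emph{type} of $x\colon K\to A$ is the set
$$
\tp(x)=\{u\colon K\to B;\ B\in\Kf\text{ and }x=b\cdot u\text{ for some }b\colon B\to A\}\,.
$$
The category $\K$ is \emph{stationary} if there are no $K\in\Kf$ and morphisms $x_n\colon K\to A_n$, with all $A_n$ pointed, such that
$$
\tp(x_0)\supsetneq\tp(x_1)\supsetneq\tp(x_2)\supsetneq\cdots\,.
$$
\end{definition}

\begin{remark}\label{R:types}
Always $\tp(x)\subseteq\tp(f\cdot x)$, with equality if $f$ is a split monomorphism. The type of a morphism $\langle x_i\rangle$ into a product is $\bigcap_i\tp(x_i)$.
\end{remark}

We say that $\K$ satisfies the \emph{quotient condition} if, for each $K\in\Kf$, every sequence of strong quotients $e_n$ of $K+1$ in which $e_n$ factorizes through $e_{n+1}$ is eventually constant.

\begin{prop}\label{P:split}
If $\K$ satisfies the quotient condition and monomorphisms with pointed domains split, then $\K$ is stationary.
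\end{prop}

\begin{proof}
Let $x_n\colon K\to A_n$ have decreasing types, and let $a_n\colon1\to A_n$. Factorize
$$
\langle[x_0,a_0],\dots,[x_n,a_n]\rangle\colon K+1\to A_0\times\dots\times A_n
$$
as a strong epimorphism $e_n$ followed by a monomorphism. The latter splits, so $\tp(e_n\cdot\inl)=\tp(x_n)$ by Remark~\ref{R:types}. By diagonal fill-in, $e_n$ factorizes through $e_{n+1}$. Hence the types are eventually constant.
\end{proof}

\begin{exs}\label{E:stat}
(1) Proposition~\ref{P:split} applies to sets, many-sorted sets, pointed sets, sets with an action of a finite group, and vector spaces.

(2) It also applies to nominal sets. Here a subobject has an equivariant complement, which can be mapped to a global element. And $Z=K+1$ has finitely many quotients, since $Z\times Z$ has finitely many orbits.

(3) Groups and abelian groups are not stationary. The quotient maps $\mathbb Z\to\mathbb Z/2^n$ have strictly decreasing types.

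(4) Posets and graphs satisfy the quotient condition, but are not stationary. Let $K$ be discrete on two points, and let $x_n$ pick the ends of the reflexive zigzag
$$
0\to1\leftarrow2\to\cdots\leftarrow2n\,.
$$
Then $x_n$ factorizes through $x_{n+1}$, but not conversely.
\end{exs}

\begin{prop}\label{P:mod}
Let $R$ be a finite-dimensional algebra over a field. The category of left $R$-modules is stationary iff $R$ has finite representation type, i.e., finitely many indecomposable finite-dimensional modules up to isomorphism.
\end{prop}

\begin{proof}
(1) Suppose that there are finitely many indecomposables, and let $M$ be their direct sum. For $u\colon K\to B$ with $B\in\Kf$, let $u^*\subseteq\operatorname{Hom}(K,M)$ be the subspace of maps factorizing through $u$. Since $B$ is a summand of a finite power of $M$, the map $u$ factorizes through $v$ iff $u^*\subseteq v^*$.

Given $x\colon K\to A$, choose $u\in\tp(x)$ with $\dim u^*$ least. For $v\in\tp(x)$, the diagonal $w$ of the pushout of $u$ and $v$ lies in $\tp(x)$, and $w^*\subseteq u^*\cap v^*$. Hence $\tp(x)=\{v;\ u^*\subseteq v^*\}$. Strictly decreasing types therefore yield strictly increasing subspaces of the finite-dimensional space $\operatorname{Hom}(K,M)$.

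(2) For the converse we use two known results. A ring is right pure semisimple iff the lattices of pp-formulas for left modules satisfy the ascending chain condition \cite[Section~4.5]{P}. And a right pure semisimple finite-dimensional algebra has finite representation type \cite{Au}. Now pp-formulas in $k$ variables correspond to morphisms $R^k\to B$ with $B$ finitely presentable, where $u\leq v$ iff $u$ factorizes through $v$, that is, iff $\tp(u)\supseteq\tp(v)$. All modules are pointed. So stationarity implies the ascending chain condition.
\end{proof}

For example, by Gabriel's theorem \cite{G}, the representations of a finite connected acyclic quiver form a stationary category iff the underlying graph is a Dynkin diagram $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.

\begin{lemma}\label{L:transfer}
Let $G$ be a finitary endofunctor and $B,C\in\Kf$. Suppose that $Gb\cdot k=Gc\cdot l$ for morphisms
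$$
k\colon K\to GB,\quad b\colon B\to A,\quad l\colon K\to GC,\quad c\colon C\to A\,.
$$
Then there are $u\colon B\to D$ in $\tp(b)$ and $v\colon C\to D$ with $Gu\cdot k=Gv\cdot l$.
\end{lemma}

\begin{proof}
Write $A$ as a filtered colimit of objects of $\Kf$. Both $b$ and $c$ factorize through one of them, say $D'$. The two resulting morphisms $K\to GD'$ are merged by the colimit injection into $GA$. Since $G$ is finitary and $K$ is finitely presentable, they are merged by $Gf$ for some connecting morphism $f\colon D'\to D$.
\end{proof}

\begin{theorem}\label{T:types}
Let $\K$ be stationary. For every $x\colon K\to\nu F$ we have $\tp(r_nx)=\tp(x)$ for all large $n$.
\end{theorem}

\begin{proof}
Since $r_n=r_n\cdot r_{n+1}$, the types $\tp(r_nx)$ decrease. The object $\nu F$ is pointed, so they are eventually constant. Denote their eventual value by $\tp_\infty(x)$. It contains $\tp(x)$, and we prove the opposite inclusion.

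(1) Let $u\colon K\to B$ lie in $\tp_\infty(x)$. We find $K'\in\Kf$ and morphisms
$$
x'\colon K'\to\nu F,\quad u'\colon K'\to B',\quad k\colon K\to FK',\quad\beta\colon B\to FB'
$$
such that
\begin{equation}\label{e:step}
u'\in\tp_\infty(x')\,,\qquad\tau\cdot x=Fx'\cdot k\,,\qquad\beta\cdot u=Fu'\cdot k\,.
\end{equation}
First factorize $\tau\cdot x=Fx'\cdot k$ with $K'\in\Kf$. Then choose $n$ with $\tp(r_nx')=\tp_\infty(x')$. By the assumption on $u$ we have $r_{n+1}x=b\cdot u$ for some $b\colon B\to\nu F$. Factorize $\tau\cdot b=Fc\cdot l$ with $l\colon B\to FC$ and $C\in\Kf$. Then
$$
F(r_nx')\cdot k=\tau\cdot r_{n+1}x=Fc\cdot(l\cdot u)\,.
$$
Lemma~\ref{L:transfer} gives $u'\colon K'\to B'$ in $\tp(r_nx')$ and $v\colon C\to B'$ with $Fu'\cdot k=Fv\cdot l\cdot u$. Put $\beta=Fv\cdot l$.

(2) Start with $x_0=x$ and $u_0=u$ and repeat (1). We obtain
$$
x_i\colon K_i\to\nu F,\quad u_i\colon K_i\to B_i,\quad k_i\colon K_i\to FK_{i+1},\quad\beta_i\colon B_i\to FB_{i+1}\,.
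$$
By \eqref{e:step}, $(x_i)$ is the solution of $(k_i)$. Let $(b_i)$ be the solution of $(\beta_i)$. Then
$$
\tau\cdot b_i\cdot u_i=Fb_{i+1}\cdot\beta_i\cdot u_i=F(b_{i+1}\cdot u_{i+1})\cdot k_i\,.
$$
So $(b_i\cdot u_i)$ also solves $(k_i)$. Uniqueness in Lemma~\ref{L:solve} yields $x=b_0\cdot u$, that is, $u\in\tp(x)$.
\end{proof}

\begin{corollary}\label{C:monic}
If $\K$ is stationary, then the morphisms $r_n$ are jointly monic, and so are the morphisms $t_n$.
\end{corollary}

\begin{proof}
Let $x,y\colon K\to\nu F$ have the same cuttings. The codiagonal $K+K\to K$ lies in $\tp(r_n\cdot[x,y])$ for all $n$, hence in $\tp([x,y])$. Thus $x=y$.
\end{proof}

Whenever the $r_n$ are jointly monic, they form a tower on $\K(K,\nu F)$. Its order is the \emph{order by cutting}: $x\leq y$ iff $x=y$ or $x$ is a cutting of $y$. For $\K=\Set$ and $K=1$ it is the order of \cite{A19}. As we saw in Section~\ref{S:pf}, this tower need not be complete.

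\section{The Order by Faithful Cutting}\label{S:order}

We now construct a complete tower. Fix $K\in\Kf$ and put $E=\K(K,\nu F)$.

\begin{definition}
A \emph{$j$-pattern} of $x\in E$ is an object $B$ together with a morphism $k\colon K\to F^jB$ such that
$$
\tau_j\cdot x=F^jb\cdot k\quad\text{for some }b\colon B\to\nu F\,.
$$
An \emph{extension} of $k$ is a morphism $F^j\beta\cdot k\colon K\to F^{j+1}B'$, where $\beta\colon B\to FB'$.

A \emph{gauge} assigns to all $x\in E$ and $j\in\N$ a class $T_j(x)$ of $j$-patterns of $x$ so that
\begin{enumerate}
\item[(G1)] $T_0(x)\neq\emptyset$, and every member of $T_j(x)$ has an extension in $T_{j+1}(x)$;
\item[(G2)] for all $x$ and $j$ we have $T_j(r_nx)=T_j(x)$ for all large $n$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:pattern}
A $j$-pattern $k$ of $x$ determines $r_jx$. Indeed, \eqref{e:shift} gives $\tau_j\cdot r_jx=F^j(\bot\cdot{!})\cdot k$.
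\end{remark}

\begin{prop}\label{P:gauge}
Let $\K$ be stationary, and let $T_j(x)$ consist of all $j$-patterns of $x$ with $B\in\Kf$. This is a gauge, called the \emph{canonical} one.
\end{prop}

\begin{proof}
(G1) We have $\id_K\in T_0(x)$. Given $\tau_j\cdot x=F^jb\cdot k$, factorize $\tau\cdot b=Fb'\cdot\beta$ with $B'\in\Kf$. Then $\tau_{j+1}\cdot x=F^{j+1}b'\cdot F^j\beta\cdot k$.

(G2) If $\tau_j\cdot x=F^jb\cdot k$, then by \eqref{e:shift}
\begin{equation}\label{e:pattern}
\tau_j\cdot r_{n+j}x=F^j(r_nb)\cdot k\,.
\end{equation}
Thus $T_j(x)\subseteq T_j(r_{n+j}x)$ for all $n$. Fix one such pair $b,k$ with $B\in\Kf$. By Theorem~\ref{T:types}, $\tp(r_nb)=\tp(b)$ for all large $n$. For such $n$ let $l\in T_j(r_{n+j}x)$. Lemma~\ref{L:transfer}, applied to $F^j$, gives $u\in\tp(r_nb)$ and $v$ with $F^ju\cdot k=F^jv\cdot l$. As $u\in\tp(b)$, we have $b=w\cdot u$ for some $w$. Then $\tau_j\cdot x=F^j(w\cdot v)\cdot l$, so $l\in T_j(x)$.
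\end{proof}

\begin{definition}
Given a gauge, let $N_j(x)$ be the least $n\geq j$ such that
$$
T_i(r_lx)=T_i(x)\quad\text{for all }i<j\text{ and all }l\geq n\,.
$$
The \emph{$j$-th faithful cutting} of $x$ is $c_jx=r_{N_j(x)}x$.
\end{definition}

\begin{theorem}\label{T:complete}
Suppose that the $r_n$ are jointly monic and that a gauge is given. Then the faithful cuttings form a complete tower on $E$ with $E_0=\K(K,\mu F)$. In its metric, $x=\lim_nr_nx$ for all $x\in E$.
\end{theorem}

\begin{proof}
(1) We first show that
\begin{equation}\label{e:stable}
l\geq N_j(x)\quad\text{implies}\quad N_j(r_lx)=N_j(x)\ \text{ and }\ c_j(r_lx)=c_jx\,.
\end{equation}
Let $i<j$. The sequences $(T_i(r_nx))_n$ and $(T_i(r_nr_lx))_n$ agree for $n\leq l$ by Lemma~\ref{L:cut}(1). For $n\geq l$ both have the value $T_i(r_lx)=T_i(x)$. So they are equal, and \eqref{e:stable} follows. In particular, $c_j(r_nx)=c_jx$ for all large $n$, which gives the last statement of the theorem.

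(2) The $c_j$ form a tower. Since $N_0(x)=0$, the map $c_0$ is constant. Let $i\leq j$. Then $N_i(x)\leq N_j(x)$, so $c_ic_jx=c_ix$ by \eqref{e:stable}. For $y=c_ix$ we have $N_j(y)\geq N_i(y)=N_i(x)$, so $c_jy=y$. From $N_j(x)\geq j$ we get $r_jc_jx=r_jx$. Hence the $c_j$ are jointly injective.

Every $c_jx$ lies in $\K(K,\mu F)$, and $x=r_jx$ implies $x=c_jx$. Thus $E_0=\K(K,\mu F)$ by Lemma~\ref{L:cut}(3).

(3) For completeness, let $c_js_{j+1}=s_j$ for all $j$. Then $s_j=c_js_l$ for all $l\geq j$. By the definition of $N_j(s_l)$ and by \eqref{e:stable},
$$
T_i(s_l)=T_i(s_j)\quad\text{and}\quad N_j(s_l)=N_j(s_j)\qquad(i<j\leq l)\,.
$$
Write $T_i$ for the common value of $T_i(s_l)$, $l>i$. Choose $k_0\colon K\to B_0$ in $T_0$. Given $k_i\colon K\to F^iB_i$ in $T_i$, apply (G1) to $s_{i+2}$ to obtain
$$
k_{i+1}=F^i\beta_i\cdot k_i\in T_{i+1}\,,\qquad\beta_i\colon B_i\to FB_{i+1}\,.
$$
Let $(b_i)$ be the solution of $(\beta_i)$, and put $x=b_0\cdot k_0$. By induction, $\tau_i\cdot x=F^ib_i\cdot k_i$. Hence $k_i$ is a pattern of $x$ as well as of $s_l$ for $l>i$. Remark~\ref{R:pattern} gives
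$$
r_ix=r_is_l\qquad(l>i)\,.
$$
Given $j$, choose $i\geq\max(N_j(x),N_j(s_j))$ and $l>i$. Two applications of \eqref{e:stable} yield
$$
c_jx=c_j(r_ix)=c_j(r_is_l)=c_js_l=s_j\,.
$$
So the tower is complete.
\end{proof}

We call the order of this tower the \emph{order by faithful cutting}. It is contained in the order by cutting.

\begin{corollary}\label{C:complete}
If $\K$ is stationary, then $\K(K,\nu F)$ is the ideal completion and the Cauchy completion of $\K(K,\mu F)$. In particular, for every finitary set functor with $F\emptyset\ne\emptyset$, the terminal coalgebra is the ideal completion and the Cauchy completion of the initial algebra.
\end{corollary}

This follows from Corollary~\ref{C:monic}, Proposition~\ref{P:gauge}, Theorem~\ref{T:complete} and Lemma~\ref{L:tower}.

\begin{remark}
For the canonical gauge, the order and the metric of $\K(K,\mu F)$ can be defined without reference to $\nu F$. Indeed, $r_n$ restricts to the endomorphism $\rho_n=\partial_n\cdot m$ of $\mu F$, given by
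$$
\rho_0=i_1\cdot p\cdot{!}\,,\qquad\rho_{n+1}=\varphi\cdot F\rho_n\cdot\varphi^{-1}\,.
$$
Define $\sigma_j\colon\mu F\to F^j(\mu F)$ from $\varphi^{-1}$ as $\tau_j$ was defined from $\tau$. Then $k$ is a $j$-pattern of $s\colon K\to\mu F$ iff $\sigma_j\cdot s=F^jb\cdot k$ for some $b\colon B\to\mu F$. For one direction compose with $F^jm$. For the other compose with $F^j\partial_n$ for a large $n$, and use $F^j\partial_n\cdot\tau_j=\sigma_j\cdot\partial_{n+j}$ and Lemma~\ref{L:cut}(3).
\end{remark}

\begin{example}\label{E:pf}
For $F=\Pf$ and $K=1$, the canonical gauge gives the maps $c_j$ of Section~\ref{S:pf}. Let $S$ be the set of subtrees of $x$ at depth $i$. It is the least subset of $\nu F$ with $\tau_ix\in\Pf^iS$. If $r_n$ is injective on $S$, then the inclusion $b$ of $S$ has the same type as $r_nb$. So $T_i(r_{n+i}x)=T_i(x)$, as in the proof of Proposition~\ref{P:gauge}. Otherwise $r_{n+i}x$ has an $i$-pattern with $|B|<|S|$, and $x$ has none.
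\end{example}

On posets and graphs the construction still works for a large class of functors. Part (1) of the next proof adapts the argument of \cite{W,AMM}.

\begin{theorem}\label{T:inter}
Let $\K$ satisfy the quotient condition, and let $F$ preserve those wide pullbacks of monomorphisms whose vertex is pointed. Then the $r_n$ are jointly monic and a gauge exists. Hence $\K(K,\nu F)$ is the ideal completion and the Cauchy completion of $\K(K,\mu F)$.
\end{theorem}

\begin{proof}
The hypothesis implies that $F$ preserves monomorphisms with pointed domains. As every $FA$ is pointed, both properties pass to the iterates $F^j$.

(1) Factorize the cone $(t_n)$ as a strong epimorphism $e\colon\nu F\to Q$ followed by a jointly monic cone $q_n\colon Q\to F^n1$. Call a subobject $w$ of $Q$ \emph{small} if it is the image of $[b,e\cdot\bot]\colon B+1\to Q$ for some $b$ with $B\in\Kf$.

For such $w$, let $e_n$ be the strong epimorphic part of $q_n\cdot w$. It factorizes through $e_{n+1}$. By the quotient condition the $e_n$ are constant from some $N$ on. All members of the jointly monic family $(q_n\cdot w)$ factorize through $e_N$, so $e_N$ is invertible. Thus $q_n\cdot w$ is monic for $n\geq N$, and so is $F(q_n\cdot w)$.

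Any two morphisms from a finitely presentable object to $FQ$ factorize through $Fw$ for a small $w$. Hence the $Fq_n$ are jointly monic. Since $Fq_n\cdot Fe\cdot\tau=q_{n+1}\cdot e$, diagonal fill-in makes $Q$ a coalgebra and $e$ a homomorphism. By terminality of $\nu F$, $e$ is a split monomorphism, hence invertible. So the $t_n$ and the $r_n$ are jointly monic. Moreover, identifying $Q$ with $\nu F$, for every small $w$ the morphism $r_n\cdot w$ is monic for all large $n$.

(2) Among the subobjects $b\colon B\to\nu F$ which contain $\bot$ and for which $\tau_j\cdot x$ factorizes through $F^jb$, there is a least one: their intersection. Call it the \emph{$j$-support} of $x$. Let $T_j(x)$ consist of all $k$ such that $\tau_j\cdot x=F^jb\cdot k$ for a monomorphism $b$ representing the $j$-support.

For (G1), take such $k$ and $b$, and let $b'$ be the $(j+1)$-support. The subobject $\tau^{-1}\cdot Fb'$ contains $\bot$, and $\tau_j\cdot x$ factorizes through $F^j(\tau^{-1}\cdot Fb')$. Thus $\tau\cdot b=Fb'\cdot\beta$ for some $\beta$, and $F^j\beta\cdot k\in T_{j+1}(x)$.

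For (G2), note that $b$ lies in a small subobject, since $F^j$ is finitary. By (1), $r_nb$ is monic for all large $n$, and it contains $\bot$. By \eqref{e:pattern}, the $j$-support of $r_{n+j}x$ has the form $r_nb\cdot w$ for a monomorphism $w$. Cancelling the monomorphisms $r_nb$ and $F^j(r_nb)$, we see that $b\cdot w$ contains $\bot$ and that $k$ factorizes through $F^jw$. By minimality of $b$, $w$ is invertible. So $r_nb$ is the $j$-support of $r_{n+j}x$, and $T_j(r_{n+j}x)=T_j(x)$.
\end{proof}

\section{Free Iterative Algebras}

\begin{notation}\label{N:free}
Let $H$ be any finitary endofunctor of $\K$, and $X$ an object with a chosen morphism $1\to X$. The functor
$$
F=H(-)+X
$$
is finitary, and the chosen morphism gives $p\colon1\to F0$. We put $\Phi X=\mu F$ and $\Psi X=\nu F$, with the $H$-algebra structures
$$
\alpha=\varphi\cdot\inl\colon H(\Phi X)\to\Phi X\,,\qquad\psi=\tau^{-1}\cdot\inl\colon H(\Psi X)\to\Psi X\,.
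$$
Then $\Phi X$ is the free $H$-algebra on $X$. An algebra $a\colon HA\to A$ is \emph{completely iterative} if every \emph{recursive equation} $e\colon Y\to HY+A$ has a unique \emph{solution}, i.e., a unique $e^\dagger\colon Y\to A$ with
$$
e^\dagger=[a\cdot He^\dagger,\id]\cdot e\,.
$$
By \cite{M}, $\Psi X$ is the free completely iterative algebra on $X$.
\end{notation}

\begin{corollary}
If $\K$ is stationary, then $\K(K,\Psi X)$ is the ideal completion, the conservative completion and the Cauchy completion of $\K(K,\Phi X)$. In particular, for every finitary set functor and every set $X\ne\emptyset$, the set $\Psi X$ is each of these completions of $\Phi X$.
\end{corollary}

This is Corollary~\ref{C:complete} together with Remark~\ref{R:cons}. We now show that stationarity cannot be weakened.

\begin{theorem}\label{T:counter}
Suppose that $\K$ is not stationary, and let $\kappa$ be a cardinal. There are a finitary endofunctor $H$, an object $K\in\Kf$, and $\kappa$ distinct morphisms $K\to\Psi1$ which all have the same cuttings.
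\end{theorem}

\begin{proof}
(1) Let $x_n\colon K\to A_n$ have strictly decreasing types, with all $A_n$ pointed. Each $A_n$ is a retract of $A=\prod_nA_n$. By Remark~\ref{R:types} we can therefore assume that all $x_n$ have the codomain $A$. Fix $a\colon1\to A$ and choose
$$
u_n\colon K\to B_n\quad\text{in}\quad\tp(x_n)\setminus\tp(x_{n+1})\,.
$$
Observe that $x_1\ne a\cdot{!}$, since $a\cdot{!}$ factorizes through $u_0$.

(2) Define $G\colon\K\to\Set$ by
$$
GZ=\big(\kappa\times\K(K,Z)\big)\big/{\sim}\,,
$$
where $\sim$ identifies $(\xi,f)$ with $(\xi',f)$ whenever $f$ factorizes through some $u_n$. This functor is a coequalizer of the form
$$
\kappa\times\kappa\times\coprod_n\K(B_n,-)\rightrightarrows\kappa\times\K(K,-)\to G\,,
$$
so it is finitary. Hence so are
$$
HZ=A\times Z\times\Big(1+\coprod_{g\in GZ}A\Big)\qquad\text{and}\qquad F=H(-)+1\,.
$$
In the third factor of $HZ$, let $\iota_g$ be the injection of the summand with index $g$, and let $*$ denote the morphism from $K$ through the summand $1$. The object $H(\nu F)$ is pointed, so $\inl\colon H(\nu F)\to F(\nu F)$ has a retraction. Composing $\tau$ with that retraction and with the three projections, we get
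$$
h_1\colon\nu F\to A\,,\qquad h_2\colon\nu F\to\nu F\,,\qquad h_3\colon\nu F\to1+\coprod_{G(\nu F)}A\,.
$$

(3) By Lemma~\ref{L:solve} there are $y_i\colon K\to\nu F$ with
$$
\tau\cdot y_i=\inl\cdot\langle x_i,y_{i+1},*\rangle\qquad(i\in\N)\,.
$$
Then $h_1\cdot h_2^{n+1}\cdot y_0=x_{n+1}$. Hence $y_0$ factorizes through no $u_n$, and the elements $g_\xi=[\xi,y_0]$ of $G(\nu F)$ are pairwise distinct.

On the other hand,
$$
t_{n+1}y_i=\inl\cdot\langle x_i,t_ny_{i+1},*\rangle\,.
$$
By induction, $t_ny_i$ factorizes through $\langle x_i,\dots,x_{i+n-1}\rangle$. Since $u_n$ lies in the types of $x_0,\dots,x_{n-1}$, it follows that $t_ny_0$ factorizes through $u_n$. So $Gt_n(g_\xi)$ does not depend on $\xi$.

(4) Define $z_\xi\colon K\to\nu F=\Psi1$ by
$$
\tau\cdot z_\xi=\inl\cdot\langle x_0,\ y_1,\ \iota_{g_\xi}\cdot x_1\rangle\,.
$$
By (3), $t_{n+1}z_\xi=Ft_n\cdot\tau\cdot z_\xi$ does not depend on $\xi$. So all $z_\xi$ have the same cuttings. To distinguish them, map the codomain of $h_3$ to $A$ by $\id_A$ on the summand $g_\xi$ and by $a\cdot{!}$ on all others. This sends $h_3z_\xi$ to $x_1$, and $h_3z_{\xi'}$ to $a\cdot{!}\ne x_1$ for $\xi'\ne\xi$.
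\end{proof}

\begin{theorem}\label{T:main}
For a locally finitely presentable category $\K$ the following are equivalent. Conditions {\rm(b)--(e)} are required for all finitary endofunctors $F$, all $p\colon1\to F0$ and all $K\in\Kf$.
\begin{enumerate}
\item[(a)] $\K$ is stationary.
\item[(b)] $\K(K,\nu F)$ is the ideal completion of $\K(K,\mu F)$ for some order contained in the order by cutting.
\item[(c)] $\K(K,\nu F)$ is the Cauchy completion of $\K(K,\mu F)$ for some ultrametric in which every element is the limit of its cuttings.
\item[(d)] $\K(K,\nu F)$ has a partial order in which every element is the join of its cuttings.
\item[(e)] The canonical morphism $\nu F\to\lim_{n\in\N}F^n1$ is monic.
\end{enumerate}
The equivalence remains true if {\rm(b)--(e)} are required only for the functors $H(-)+X$ of Notation~\ref{N:free}, that is, for free algebras and free completely iterative algebras.
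\end{theorem}

\begin{proof}
Assume (a). Corollary~\ref{C:monic} gives (e). It also gives (d), by Lemma~\ref{L:tower} applied to the tower $(r_n)$. Conditions (b) and (c) follow from Theorem~\ref{T:complete} and Corollary~\ref{C:complete}.

Under each of (c), (d) and (e), an element of $\K(K,\nu F)$ is determined by its sequence of cuttings. Under (b), every element is the join of a set of its cuttings, so at most $2^{\aleph_0}$ elements share the same cuttings. If (a) fails, Theorem~\ref{T:counter} with $\kappa>2^{\aleph_0}$ gives a functor $H(-)+1$ violating all four conditions.
\end{proof}

\section{Approximate Solutions}

We keep Notation~\ref{N:free}. The following definition is that of \cite{A19}, except that parameters are cut one level deeper.

\begin{definition}
For a recursive equation $e\colon Y\to HY+\Psi X$, the \emph{approximate solutions} $e_n^\dagger\colon Y\to\Phi X$ are given by
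$$
e_0^\dagger=i_1\cdot p\cdot{!}\,,\qquad e_{n+1}^\dagger=[\alpha\cdot He_n^\dagger,\ \partial_{n+1}]\cdot e\,.
$$
\end{definition}

\begin{theorem}
Let $\K$ be stationary.

{\rm(1)} The algebra structure $\psi$ of $\Psi X$ is the unique morphism with $\partial_{n+1}\cdot\psi=\alpha\cdot H\partial_n$ for all $n$.

{\rm(2)} For every recursive equation $e\colon Y\to HY+\Psi X$ and every $y\colon K\to Y$, the sequence $(e_n^\dagger\cdot y)$ in $\K(K,\Phi X)$ converges to $e^\dagger\cdot y$ in the complete metric space $\K(K,\Psi X)$. In the order by cutting it is a chain with join $e^\dagger\cdot y$. In the order by faithful cutting, $e^\dagger\cdot y$ is the join of a subsequence.
\end{theorem}

\begin{proof}
(1) We have
$$
\partial_{n+1}\cdot\psi=\varphi\cdot(H\partial_n+\id_X)\cdot\inl=\alpha\cdot H\partial_n\,.
$$
Uniqueness follows from Corollary~\ref{C:monic}.

(2) We show that $e_n^\dagger=\partial_n\cdot e^\dagger$. This is clear for $n=0$, and by (1),
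$$
\partial_{n+1}\cdot e^\dagger=[\partial_{n+1}\cdot\psi\cdot He^\dagger,\ \partial_{n+1}]\cdot e=[\alpha\cdot H(\partial_n\cdot e^\dagger),\ \partial_{n+1}]\cdot e\,.
$$
Thus the $e_n^\dagger\cdot y$ are the cuttings of $e^\dagger\cdot y$. Now apply Theorem~\ref{T:complete} and Lemma~\ref{L:tower}.
\end{proof}

\section{Conclusions and Open Problems}

Bicontinuity is not needed to obtain the terminal coalgebra of a finitary set functor by completing its initial algebra: it suffices to choose the height of each cutting according to the element being cut. The same construction works for all finitary endofunctors of a stationary category. In every other locally finitely presentable category, some free completely iterative algebra has elements which are not determined by their cuttings.

The construction has two limitations. Faithful cuttings need not commute with precomposition by morphisms $K'\to K$. And the individual operations of an algebra need not be continuous for the product metric. For example, $(x,y)\mapsto\{x,y\}$ is discontinuous on $\nu\Pf$ at every pair $(x,x)$ with $x$ infinite.

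We have not treated the question of \cite{A19} concerning accessible set functors. Two further problems remain open. Which rings, beyond the finite-dimensional algebras of Proposition~\ref{P:mod}, have a stationary category of modules? And can preservation of intersections in Theorem~\ref{T:inter} be weakened to preservation of monomorphisms?

\end{document}
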